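\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\WHom}{\textsc{WHom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Weighted homomorphisms from string graphs\\ to target graphs of unbounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okrasa and Rz\k{a}\.zewski showed that a maximum-weight homomorphism from an $n$-vertex string graph to $H$ can be found in time $2^{O(n^{2/3}\log n)}$, provided that $H$ is fixed and no two of its vertices have two common neighbors. We remove both assumptions and lower the exponent. Let $H$ be an arbitrary $h$-vertex graph, given in the input, and let $t$ be the largest number such that some $t$ vertices of $H$ have $t$ common neighbors. We solve the problem in time $t^n(nh)^{O(t^2\sqrt n)}$ and polynomial space, without a geometric representation.

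For $t=1$ and $h\geq n^{\Omega(1)}$ this is $h^{O(\sqrt n)}$, the classical bound for planar graphs. The algorithm rests on the fact that every homomorphism, restricted to a suitable balanced separator, has a short description. In this range the length of the description is optimal up to a constant factor, unconditionally.

We extend the algorithm to weighted binary constraints that differ from edge to edge. For fixed $H$, we refine the dichotomy of Okrasa and Rz\k{a}\.zewski into a trichotomy.
\end{abstract}

\section{Introduction}

Suppose that each vertex of an $n$-vertex graph is to receive one of $h$ colors, and that the quality of a coloring is a sum of terms associated with vertices and edges. Exhaustive search examines $h^n$ colorings. In a planar graph one can do much better. The theorem of Lipton and Tarjan~\cite{LT} provides a balanced separator with $O(\sqrt n)$ vertices. Trying all its colorings and recursing takes time $h^{O(\sqrt n)}$.

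We study how much of this survives in \emph{string graphs}, the intersection graphs of curves in the plane. They include all planar graphs, but also all cliques and bicliques, so their separators can be large. A string graph with $m$ edges does have a balanced separator of size $O(\sqrt m)$. This was shown up to a logarithmic factor by Matou\v{s}ek~\cite{Mat} and stated by Lee~\cite{Lee}. Lee's argument contained a flaw, and a complete proof was given by Davies \emph{et al.}~\cite{DRSW}.

The usual way to apply this bound goes back to Fox and Pach~\cite{FP}: branch until all degrees are small, and only then separate. It gives running time $2^{\widetilde O(n^{2/3})}$ for \textsc{Independent Set}, \textsc{3-Coloring}, and many list homomorphism problems~\cite{BR,KOR}, and it extends to graphs excluding an induced minor~\cite{KL}.

The exponent $1/2$ appears in several related results. Marx and Pilipczuk~\cite{MP} solve \textsc{Independent Set} in time $n^{O(\sqrt n)}p^{O(1)}$, given a representation of size $p$. However, $p$ may have to be exponential in $n$. Chudnovsky \emph{et al.}~\cite{CCEL} bound the tree-independence number by $\widetilde O(\sqrt n)$ when a biclique is excluded as an induced minor, which is not the case for string graphs. Filtser \emph{et al.}~\cite{FKLL}, following de Berg \emph{et al.}~\cite{BJL}, find balanced separators consisting of $O(\sqrt{n\log n})$ stars. Such a separator can still have exponentially many colorings.

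\paragraph{Weighted homomorphisms.}
Let $G$ be a simple graph and let $H$ be a graph in which loops are allowed. We write $n=|V(G)|$ and $h=|V(H)|$, and call the vertices of $H$ \emph{colors}. A \emph{homomorphism} $\phi\colon G\to H$ maps vertices to vertices so that edges go to edges. Given a function
\[
w\colon (V(G)\times V(H))\cup(E(G)\times E(H))\to\mathbb Q\cup\{-\infty\},
\]
the \emph{weight} of $\phi$ is $\sum_{v}w(v,\phi(v))+\sum_{uv\in E(G)}w(uv,\phi(u)\phi(v))$. In the problem \WHom{} we are given $G$, $H$, and $w$, and ask for the maximum weight of a homomorphism ($-\infty$ if there is none). When $H$ is fixed, we write $\WHom(H)$. The weight $-\infty$ lets us impose lists on vertices and edges.

Let $t(H)$ be the largest $t$ such that some $t$ vertices of $H$ have $t$ common neighbors. Here a vertex with a loop is its own neighbor, and we put $t(H)=1$ if $H$ has no edges. Our starting point is the following dichotomy.

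\begin{theorem}[Okrasa, Rz\k{a}\.zewski~\cite{OR}]\label{thm:old}
Let $H$ be fixed. If $t(H)=1$, then $\WHom(H)$ can be solved in time $2^{O(n^{2/3}\log n)}$ in string graphs. If $t(H)\geq2$, then an algorithm with running time $2^{o(n)}$ would refute the Exponential Time Hypothesis (ETH).
\end{theorem}

The analysis in~\cite{OR} hides a factor $2^h$ in the exponent, so it gives nothing when $h\geq\log_2 n$. Homomorphism problems with the target in the input have been studied for general graphs $G$; see Cygan \emph{et al.}~\cite{CFG} and, for the weighted variant, Carbonnel~\cite{Car}. Our main result applies to string graphs $G$ and to all targets.

\begin{theorem}\label{thm:main}
If $G$ is a string graph, then \WHom{} can be solved deterministically in polynomial space and in time
\[
t^{\,n}\cdot(nh)^{O(t^2\sqrt n)},\qquad\text{where } t=t(H).
\]
In particular, if no two vertices of $H$ have two common neighbors, the running time is $(nh)^{O(\sqrt n)}$.
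\end{theorem}

The hidden constants are absolute. Throughout, we omit factors polynomial in the input size.

Thus the running time is $2^{O(\sqrt n\log n)}$ for all $C_4$-free simple targets of polynomial size, and it remains subexponential up to $h=2^{o(\sqrt n)}$. In the same range, $K_{3,3}$-free simple targets, such as planar ones, take time $2^{n+o(n)}$. Section~\ref{sec:csp} gives a version in which every edge of $G$ has its own set of allowed pairs of colors.

Both the power of $h$ and the power of $t$ have a reason to be there. By \emph{weighted $(k,q)$-CSP} we mean the problem of maximizing $\sum_{i<j}w_{ij}(a_i,a_j)$ over $(a_1,\dots,a_k)\in[q]^k$, for given functions $w_{ij}$, where $k,q\geq2$.

\begin{theorem}\label{thm:hard}
Weighted $(k,q)$-CSP reduces in polynomial time to
\begin{enumerate}[label=(\alph*),nosep]
\item \WHom{} with planar $G$, $n\leq3k^2$, $h=q^2+2q$, and $t(H)=1$;
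\item $\WHom(H)$ with $G=K_{k,k}$, for every $H$ with $t(H)\geq2q$.
\end{enumerate}
\end{theorem}

By (a), running time $g(n)h^{o(\sqrt n)}$ for $t=1$ would let us find a $k$-clique in a $q$-vertex graph in time $g'(k)q^{o(k)}$. The same construction shows, with no complexity assumption, that the structural statement behind Theorem~\ref{thm:main} is tight for $t=1$ and $h\geq n^{\Omega(1)}$ (Theorem~\ref{thm:tight}).

\paragraph{Fixed target graphs.}
For fixed $H$ we obtain three cases. A recent preprint~\cite{ETHfalse} announces that the ETH is false. We use neither the ETH nor its negation, and state all hardness results as reductions.

\begin{theorem}\label{thm:tri}
Let $H$ be a fixed graph and let $t=t(H)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If each component of $H$ is a loopless caterpillar or a single vertex with a loop, then $\WHom(H)$ is solvable in polynomial time in all graphs.
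\item If (a) does not apply and $t=1$, then $\WHom(H)$ is solvable in time $2^{O(\sqrt n\log n)}$ in string graphs. Moreover, \textsc{3-Sat} with $m$ clauses reduces to it, with $G$ planar and $n=O(m^2)$.
\item If $t\geq2$, then $\WHom(H)$ is solvable in time $t^n2^{O(\sqrt n\log n)}$ in string graphs. Moreover, \textsc{3-Sat} with $m$ clauses reduces to it, with $G$ a biclique and $n=O(m)$.
\end{enumerate}
\end{theorem}

So the exponents $1/2$ and $1$ are optimal, unless \textsc{3-Sat} can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$. This holds already in segment graphs, which include bicliques and planar graphs~\cite{CG}. In case (b) we do not reach the bound $2^{O(\sqrt n)}$ known for planar graphs.

\paragraph{Our approach.}
We let the separator depend on the unknown homomorphism, and show that the separator together with its coloring has a short description. The outline is that of Lipton and Tarjan~\cite{LT}: we cut along two levels of a distance function, and then along a few shortest paths between these levels. Our distance measures how much information is needed to color the neighborhood of a path, so the paths are cheap by definition.

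The difficulty lies in the levels, which may contain almost all vertices. We use a peeling process in the spirit of the fingerprint method of Kleitman and Winston~\cite{KW} (see~\cite{Zam} for its algorithmic uses). Each round of the process halves the bound on the degrees. Describing the whole process would be too expensive, so we replay it only in a band around the chosen level, whose width is halved in every round. The separator theorem for string graphs is not used.

\paragraph{Representation.}
Our algorithms need only the graph $G$, and the curves appear only in the proof of Lemma~\ref{lem:three}. Unlike the algorithm of~\cite{OR}, they rely on the promise that $G$ is a string graph. On other inputs they may return a suboptimal answer without noticing.

\section{Weighted homomorphism problem}

For $X\subseteq V(G)$, let $N[X]$ consist of $X$ and all vertices with a neighbor in $X$. We call $X$ \emph{connected} if it is nonempty and $G[X]$ is connected, and we identify components with their vertex sets. A set $D$ is a \emph{balanced separator} if each component of $G-D$ has at most $n/2$ vertices.

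We write $t=t(H)$, so any $t+1$ colors have at most $t$ common neighbors. We put $L=\lceil\log_2(nh)\rceil$, so a vertex and its color can be written down with $O(L)$ bits.

\subsection{Algorithm}\label{sec:alg}

A \emph{decoder} is a deterministic polynomial-time procedure that receives $G$, $H$, $t$, and a bit string called the \emph{advice}. It colors some vertices of $G$, one at a time and each at most once. To color a vertex, it presents a list of at most $t$ colors and is told which one to use. For $t=1$ there is no choice, so the outcome is determined by the advice.

The advice \emph{succeeds} for a homomorphism $\phi$ if the following holds when all answers are given according to $\phi$: the list presented for each vertex $v$ contains $\phi(v)$, and at the end the colored vertices form a balanced separator.

\begin{theorem}\label{thm:decoder}
There is a decoder such that for every string graph $G$ with $n\geq16$, every graph $H$, and every homomorphism $\phi\colon G\to H$, some advice of length $O(t^2\sqrt n\,L)$ succeeds for $\phi$.
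\end{theorem}

Let us first derive the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $t$ in time $h^{t+O(1)}$, and solve instances with $n<16$ by brute force. Otherwise we try each of the $(nh)^{O(t^2\sqrt n)}$ advice strings and each sequence of answers. We discard a run unless the colored set $D$ is a balanced separator and its coloring $\psi$ is a homomorphism from $G[D]$.

For each remaining run we solve the components of $G-D$ recursively, with vertex weights
\[
w'(v,a)=w(v,a)+\sum_{u\in N(v)\cap D}w(uv,\psi(u)a),
\]
where a term is $-\infty$ if $\psi(u)a\notin E(H)$. Adding the results to the weight of $\psi$ gives the weight of the best extension of $\psi$. We return the maximum over all runs. This is correct by Theorem~\ref{thm:decoder}, since induced subgraphs of string graphs are string graphs. The space used is polynomial.

Let $T(n)$ be the worst-case running time and let $R(n)=\max_{m\leq n}T(m)/t^m$. For a fixed advice, the runs are the leaves of a tree in which each node has at most $t$ children, and the depth of a leaf is $|D|$. Hence the sum of $t^{-|D|}$ over these runs is at most $1$. One run, with its recursive calls, takes time at most $t^{n-|D|}(P+nR(n/2))$, where $P$ is polynomial in the size of the original input. Therefore
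\[
R(n)\leq(nh)^{O(t^2\sqrt n)}\bigl(P+nR(n/2)\bigr).
\]
As $\sum_{j\geq0}\sqrt{n/2^j}=O(\sqrt n)$, we obtain $R(n)\leq(nh)^{O(t^2\sqrt n)}P$.
\end{proof}

In the rest of Section~\ref{sec:alg} we prove Theorem~\ref{thm:decoder}. Fix $G$, $H$, and $\phi$, and let $s=\lceil\frac12\log_2n\rceil$. Then $s\geq2$ and $\sqrt n\leq2^s<2\sqrt n\leq n/2$.

We describe the decoder on the intended advice. On any other advice it stops as soon as an instruction cannot be carried out. Ties are broken by a fixed order of the vertices, and an instruction to color an already colored vertex is skipped.

\subsubsection{Peeling}

We define sets
\[
V(G)=A_{s+1}\supseteq B_s\supseteq A_s\supseteq B_{s-1}\supseteq A_{s-1}\supseteq\dots\supseteq B_0\supseteq A_0
\]
in rounds $i=s,s-1,\dots,0$. They depend on $\phi$, and the decoder will compute only parts of them.

In round $i$ we build a set $Z_i\subseteq A_{i+1}$, initially empty. A vertex $u\in A_{i+1}$ \emph{sees} the colors of those of its neighbors that lie outside $A_{i+1}$ or in $Z_i$. It is \emph{open} if it sees at most $t$ colors. We apply the following rule as long as possible.
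\begin{quote}
If $z\in A_{i+1}$ has at least $2^i/(t+1)$ open neighbors in $A_{i+1}$ that do not see $\phi(z)$, then add $z$ to $Z_i$.
\end{quote}
No vertex is added twice, so this terminates. Let $O_i\subseteq A_{i+1}$ be the set of vertices that are open at the end, and put
\[
B_i=\{u\in O_i\setminus Z_i : |N(u)\cap O_i|<2^i\}.
\]
Let $A_s$ be the component of $G[B_s]$ with more than $n/2$ vertices, or the empty set if there is none. For $i<s$, let $A_i$ be the union of the components $Q$ of $G[B_i]$ with $|N[Q]\cap A_{i+1}|\geq2^i$. By the definition of $B_i$,
\begin{equation}\label{eq:deg}
|N[u]\cap A_i|\leq2^i\qquad\text{for } u\in A_i,\ 0\leq i\leq s.
\end{equation}

\begin{lemma}\label{lem:count}
$\sum_{i=0}^s2^i|Z_i|\leq(t+1)^2n$.
\end{lemma}

\begin{proof}
The set of colors seen by a vertex only grows within a round. It also only grows between rounds, because $A_i\subseteq A_{i+1}\setminus Z_i$. Each vertex added to $Z_i$ shows a new color to at least $2^i/(t+1)$ open vertices. Over the whole process, this happens to any one vertex at most $t+1$ times.
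\end{proof}

\begin{lemma}\label{lem:local}
Let $u\in A_{i+1}$. Suppose we know the set $N[u]\cap A_{i+1}$ and the colors seen by each of its vertices at the end of round $i$. Suppose we also know whether $u\in Z_i$, and if so, we know $\phi(u)$. Then in polynomial time we can decide whether $u\in B_i$ and, if $u\notin B_i$, compute a list of at most $t$ colors containing $\phi(u)$.
\end{lemma}

\begin{proof}
Membership in $B_i$ is read from the definition. Let $u\notin B_i$. If $u\in Z_i$, then its color is known. If $u\notin O_i$, then $\phi(u)$ is a common neighbor of the at least $t+1$ colors seen by $u$, and there are at most $t$ such common neighbors.

Otherwise $u$ has $d\geq2^i$ neighbors in $O_i$. The rule does not apply to $u$, so fewer than $d/(t+1)$ of them fail to see $\phi(u)$. We list the colors seen by more than $dt/(t+1)$ of these neighbors. The list contains $\phi(u)$. It has fewer than $t+1$ entries, since each of the $d$ neighbors sees at most $t$ colors.
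\end{proof}

The advice begins with $Z_s$ and its colors, which take $O(t^2\sqrt n\,L)$ bits by Lemma~\ref{lem:count}. Using Lemma~\ref{lem:local}, the decoder computes $B_s$ and colors $V(G)\setminus B_s$. If $A_s=\emptyset$, this is a balanced separator and we are done. From now on we assume that $K:=A_s$ is nonempty. The set $K$ is connected and known to the decoder.

\subsubsection{Distances}

Let $X\subseteq K$ be connected. A \emph{witness} for $X$ is a set $W$ with $X\subseteq W\subseteq K$ such that, for each $u\in X$, the map $\phi$ takes at most $t$ values on $(N(u)\cap K)\setminus W$. The \emph{cost} $c(X)$ is the minimum size of a witness.

The set $N[u]\cap K$ is a witness for $\{u\}$, so $c(\{u\})\leq2^s$ by~\eqref{eq:deg}. The vertices of $B_i$ are open at the end of round $i$, which gives
\begin{equation}\label{eq:cost}
c(X)\leq|N[X]\cap A_{i+1}|\qquad\text{for connected }X\subseteq B_i,\ 0\leq i<s.
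\end{equation}
Together with~\eqref{eq:deg}, these two bounds yield
\begin{equation}\label{eq:single}
c(\{u\})\leq2^{i+1}\qquad\text{for }u\in A_i,\ 0\leq i\leq s.
\end{equation}

A \emph{piece} is a connected subset of $K$ of cost at most $2^{s+1}$. In particular, singletons are pieces. Fix a root $r\in K$. A \emph{chain to $v$} is a sequence of pieces $X_1,\dots,X_k$ such that $r\in X_1$, $v\in X_k$, and $X_{j+1}\cap N[X_j]\neq\emptyset$ for all $j<k$. Its cost is $\sum_jc(X_j)$. For $v\in K$, let $f(v)$ be the minimum cost of a chain to $v$.

Appending a piece $X$ to a chain shows that
\begin{equation}\label{eq:lip}
f(v)\leq f(u)+c(X)\qquad\text{for }u\in N[X]\cap K,\ v\in X.
\end{equation}
In particular, by~\eqref{eq:single},
\begin{equation}\label{eq:edge}
|f(u)-f(v)|\leq2^{i+1}\qquad\text{for adjacent }u,v\in A_i,\ 0\leq i\leq s.
\end{equation}
The decoder does not know $f$.

\subsubsection{Cutting along a level}

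We say that the colored vertices \emph{cut the level} $\tau\in\mathbb Z$ if no connected set of more than $n/2$ uncolored vertices contains adjacent vertices $u,v\in K$ with $f(u)\leq\tau<f(v)$. This property is preserved when more vertices are colored. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:level}
Among any $2^s$ consecutive integers there is a level $\tau$ that the decoder can cut using $O(t^2\sqrt n\,L)$ further bits of advice.
\end{lemma}

\begin{proof}
We give the procedure for an arbitrary $\tau$, and choose $\tau$ at the end. Write $\delta(v)=|f(v)-\tau|$ for $v\in K$. For $i=s,s-1,\dots,0$, the decoder computes a set $U_i\subseteq A_i$ with the following properties.
\begin{enumerate}[label=P\arabic*.,nosep]
\item $U_i$ contains every $u\in A_i$ with $\delta(u)\leq11\cdot2^i$.
\item If $i<s$, then $\delta(u)\leq36\cdot2^i$ for every $u\in U_i$.
\item For every $u\in U_i$, the decoder knows the set $N(u)\setminus A_i$ and has colored it.
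\end{enumerate}
The set $U_s=K$ has these properties. Let $0\leq i<s$ and suppose that $U:=U_{i+1}$ has been computed. Put $\rho=2^i$, and write $M(X)=N[X]\cap A_{i+1}$ and $M(u)=M(\{u\})$. By P3, the decoder knows $M(u)$ for all $u\in U$. By~\eqref{eq:deg} we have $|M(u)|\leq2\rho$ for $u\in A_{i+1}$, and by~\eqref{eq:edge} the function $f$ changes by at most $4\rho$ along an edge of $G[A_{i+1}]$.

\smallskip
\noindent\textbf{Step 1: replaying the round.}
The decoder computes
\[
U'=\{u\in U: M(u)\subseteq U\}\qquad\text{and}\qquad U''=\{u\in U: M(u)\subseteq U'\}\subseteq U'.
\]
By P1, the set $U$ contains all vertices of $A_{i+1}$ with $\delta\leq22\rho$. Hence
\begin{equation}\label{eq:inner}
U''\supseteq\{u\in A_{i+1}:\delta(u)\leq14\rho\}.
\end{equation}
The advice lists $Z_i\cap N[U]$, with colors. Together with P3, this determines the colors seen by each vertex of $U$ at the end of round $i$. Applying Lemma~\ref{lem:local} to the vertices of $U'$, the decoder finds $U'\cap B_i$ and colors $U'\setminus B_i$.

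Let $S=U''\cap B_i$. For every $u\in S$, the set $N(u)\setminus B_i$ is now known and colored.

\smallskip
\noindent\textbf{Step 2: discarding small components.}
For each $u\in S$, the decoder starts from $X=\{u\}$ and adds vertices of $S$ adjacent to $X$, one at a time, until $|M(X)|\geq\rho$ or no vertex can be added. Let $S^*$ consist of those $u$ for which $|M(X)|\geq\rho$ is reached, and call the resulting set $X_u$. Then
\[
\rho\leq|M(X_u)|<3\rho\qquad\text{for }u\in S^*.
\]
The lower bound gives $S^*\subseteq A_i$. The upper bound and~\eqref{eq:cost} show that $X_u$ is a piece of cost less than $3\rho$. We claim the following.
\begin{quote}
$(\ast)$ Let $u\in B_i\setminus S^*$ satisfy $\delta(u)\leq11\rho$, and let $Q$ be its component in $G[B_i]$. Then $u\notin A_i$, $|Q|<\rho$, and $N[Q]\setminus Q$ is colored.
\end{quote}
Indeed, $u\in S$ by~\eqref{eq:inner}, and the growth from $u$ stops at a set $X\subseteq S$ with $|M(X)|<\rho$. Suppose that some $v\in B_i\setminus X$ is adjacent to $X$. Then $c(X\cup\{v\})<3\rho$ by~\eqref{eq:cost}, so $\delta(v)\leq14\rho$ by~\eqref{eq:lip}. Thus $v\in S$ and $v$ could have been added, a contradiction. So $X=Q$. The three assertions now follow from $|M(Q)|<\rho$ and $Q\subseteq S$.

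\smallskip
\noindent\textbf{Step 3: narrowing the band.}
The decoder greedily selects a maximal subfamily of $\{X_u:u\in S^*\}$ whose sets $M(X_u)$ are pairwise disjoint. These sets lie in $U$, so at most $|U|/\rho$ members are selected. Each $u\in S^*$ is assigned to the first selected $X$ with $M(X)\cap M(X_u)\neq\emptyset$. This partitions $S^*$ into at most $|U|/\rho$ groups.

By~\eqref{eq:lip}, the function $f$ varies by less than $3\rho$ on each $X_u$. So its values on $M(X_u)$ are within $7\rho$ of $f(u)$, and within $11\rho$ of each other. Consequently, $f$ varies by at most $7\rho+11\rho+7\rho=25\rho$ on each group.

The advice has one bit per group, telling whether the group contains a vertex with $\delta\leq11\rho$. Let $U_i$ be the union of the groups that do. Then P2 holds because $11+25=36$, and P1 follows from $(\ast)$. Finally, $A_i$ is a union of components of $G[B_i]$, so $N(u)\setminus A_i=N(u)\setminus B_i$ for $u\in A_i$. Thus P3 follows from Step 1.

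\smallskip
Once $U_0$ has been computed, the advice gives the colors of its vertices and the decoder colors them.

\smallskip
\noindent\textbf{Correctness.}
Let $u,v\in K$ be adjacent, with $f(u)\leq\tau<f(v)$. Let $j\geq0$ be the least index with $v\in A_j$. By~\eqref{eq:lip} and~\eqref{eq:single} we have $\delta(v)\leq2^{j+1}$. If $j=0$, then $v\in U_0$, so $v$ is colored.

Otherwise consider the iteration with $i=j-1$, in which $\delta(v)\leq4\rho$. By~\eqref{eq:inner} we have $v\in U'$. If $v\notin B_i$, then $v$ is colored in Step 1. If $v\in B_i$, then $v\notin S^*$, because $v\notin A_i$. By $(\ast)$, every connected uncolored set containing $v$ then has fewer than $\rho\leq n/2$ vertices. So the level $\tau$ is cut.

\smallskip
\noindent\textbf{Length of the advice.}
The iteration with $i=s-1$ uses $O(L|Z_{s-1}|+n/2^{s-1})=O(t^2\sqrt n\,L)$ bits. Recording the lengths of all lists takes $O(sL)$ bits. For $i\leq s-2$, property P2 gives $\delta\leq72\cdot2^i$ on $U_{i+1}$, and hence $\delta\leq76\cdot2^i$ on $Z_i\cap N[U_{i+1}]$.

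Let $V_i(\tau)=\{v\in K:|f(v)-\tau|\leq76\cdot2^i\}$. The remaining part of the advice has length $O(g(\tau))$, where
\[
g(\tau)=L|V_0(\tau)|+\sum_{i=0}^{s-2}\Bigl(L\,|Z_i\cap V_i(\tau)|+2^{-i}|V_i(\tau)|\Bigr).
\]
A vertex belongs to $V_i(\tau)$ for at most $153\cdot2^i$ integers $\tau$. By Lemma~\ref{lem:count}, and since $s\leq L$,
\[
\sum_{\tau\in\mathbb Z}g(\tau)\leq153\Bigl(Ln+L\sum_i2^i|Z_i|+sn\Bigr)=O(t^2nL).
\]
Among any $2^s\geq\sqrt n$ integers, some $\tau$ therefore has $g(\tau)=O(t^2\sqrt n\,L)$.
\end{proof}

\subsubsection{Cutting between two levels}

We need a substitute for the fundamental cycle of Lipton and Tarjan. Our chains may cross each other, so they need not form a tree in the plane. We use a coning argument modulo $2$ instead, of the kind used by Gromov~\cite{Gro} for the topological overlap theorem.

\begin{lemma}\label{lem:three}
Let $G'$ be a string graph with a vertex $r$. For every vertex $v$, let $P_v$ be a connected set containing $r$ and $v$. Then there are vertices $v_1,v_2,v_3$, not necessarily distinct, such that $N[P_{v_1}\cup P_{v_2}\cup P_{v_3}]$ is a balanced separator of $G'$.
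\end{lemma}

\begin{proof}
We use the standard description of string graphs (see~\cite{Lee}). There are a planar graph $\Pi$ and connected sets $R_v\subseteq V(\Pi)$, for $v\in V(G')$, such that distinct vertices $u,v$ are adjacent if and only if $R_u\cap R_v\neq\emptyset$. We may assume that the sets $R_v$ cover $V(\Pi)$. By attaching pendant vertices to $R_r$ and then adding edges, we may also assume that $\Pi$ is a simple triangulation of the sphere with at least four vertices.

Fix $o\in R_r$. For each $p\in V(\Pi)$, choose a vertex $v(p)$ with $p\in R_{v(p)}$, and a path $\gamma_p$ from $o$ to $p$ inside the connected set $\bigcup_{u\in P_{v(p)}}R_u$.

Suppose that the lemma fails. Then for each set $T$ of two or three vertices of $\Pi$, the graph $G'-N[\bigcup_{p\in T}P_{v(p)}]$ has a unique component $Q_T$ with more than $|V(G')|/2$ vertices. The set $Y_T=\bigcup_{u\in Q_T}R_u$ is connected, and is disjoint from $\gamma_p$ for each $p\in T$. If $T\subseteq T'$, then $Q_{T'}\subseteq Q_T$, and so $Y_{T'}\subseteq Y_T$. We write $Y_e$ and $Y_\Delta$ when $T$ is the vertex set of an edge $e$ or of a face $\Delta$.

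We add sets of edges, and sets of faces, modulo $2$. For an edge $e=pq$, the set $\gamma_p+e+\gamma_q$ has even degree at every vertex. It is therefore the boundary of exactly two sets of faces, which are complementary. None of its edges is incident with the connected set $Y_e$, so all faces incident with a vertex of $Y_e$ belong to the same one of these two sets. Let $F_e$ be the other one.

Let $\Delta$ be a face with edges $e_1,e_2,e_3$. The boundary of $F_{e_1}+F_{e_2}+F_{e_3}$ is $e_1+e_2+e_3$, so this sum is $\{\Delta\}$ or its complement. Take a face incident with a vertex of $Y_\Delta$. It differs from $\Delta$, as $Y_\Delta$ avoids the vertices of $\Delta$. It lies in no $F_{e_j}$, as $Y_\Delta\subseteq Y_{e_j}$. Hence
\[
F_{e_1}+F_{e_2}+F_{e_3}=\{\Delta\}.
\]
Sum this identity over all faces. Each edge occurs twice, so the left side is empty, while the right side is the set of all faces. This is a contradiction.
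\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decoder}]
Let $\mu$ be the least integer such that more than $n/2$ vertices of $K$ satisfy $f\leq\mu$. Using Lemma~\ref{lem:level} twice, the decoder cuts levels $\alpha$ and $\beta$ with
\[
\mu-2^s\leq\alpha<\mu\leq\beta<\mu+2^s.
\]
Let $\Sigma=\{v\in K:\alpha<f(v)\leq\beta\}$. Every connected set of more than $n/2$ uncolored vertices is now contained in $\Sigma$. Indeed, it lies in $K$, and none of its edges crosses either level. Moreover, at most $n/2$ vertices satisfy $f\leq\alpha$, and at most $n/2$ satisfy $f>\beta$.

For every $v\in K$, fix a chain to $v$ of minimum cost, and let $P_v$ be the union of its pieces. Apply Lemma~\ref{lem:three} to $G[K]$ to obtain $v_1,v_2,v_3$. It remains to color $N[P_v]\cap\Sigma$ for each $v\in\{v_1,v_2,v_3\}$. After that, a connected set of more than $n/2$ uncolored vertices would lie in $K$ and avoid $N[P_{v_1}\cup P_{v_2}\cup P_{v_3}]$, which is impossible.

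Let $X_1,\dots,X_k$ be the chain to $v$. Put $\sigma_0=0$ and $\sigma_j=c(X_1)+\dots+c(X_j)$. For $y\in N[X_j]\cap K$ we have
\[
\sigma_{j-1}\leq f(y)\leq\sigma_j+2^s.
\]
The left inequality holds because a chain to $y$ followed by $X_j,\dots,X_k$ is a chain to $v$. The right one holds because $X_1,\dots,X_j,\{y\}$ is a chain to $y$.

Call $X_j$ \emph{relevant} if $N[X_j]$ meets $\Sigma$. In that case $\sigma_{j-1}\leq\beta$ and $\sigma_j>\alpha-2^s$. Since $c(X_j)\leq2^{s+1}$, the interval $(\sigma_{j-1},\sigma_j]$ is contained in $(\alpha-3\cdot2^s,\ \beta+2\cdot2^s]$. These intervals are disjoint, so the relevant pieces have total cost at most $7\cdot2^s$.

For each relevant piece $X$, the advice lists a minimum witness $W$, with colors. It also lists each $u\in X$, together with the at most $t$ colors that appear on $(N(u)\cap K)\setminus W$. The decoder colors $W$, and then uses these lists to color the rest of $N[X]\cap K$. This takes $O(tL\,c(X))$ bits per piece, and $O(t\sqrt n\,L)$ bits in total.
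\end{proof}

\subsection{Hardness results}

Part (a) of Theorem~\ref{thm:hard} is the grid tiling construction of Marx~\cite{Marx}, with the observation that its target graph contains no $C_4$. Part (b) follows the reduction for $C_4$ in~\cite{OR}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(a) Let $H_q$ have vertices $x_a$, $y_b$, $z_{ab}$ and edges $x_az_{ab}$, $y_bz_{ab}$, for $a,b\in[q]$. This is $K_{q,q}$ with each edge subdivided once, so $t(H_q)=1$. Let $G_k$ be the $k\times k$ grid with each edge subdivided once. It has $3k^2-2k$ vertices.

We allow only the colors $x_a$ on the vertices subdividing horizontal edges, and only the colors $y_b$ on those subdividing vertical edges. On the grid vertex $(i,j)$ we allow the colors $z_{ab}$, where we require $a=b$ if $i=j$. The first index is then constant along each row, and the second along each column. So the homomorphisms respecting these lists correspond to the sequences $(a_1,\dots,a_k)\in[q]^k$, with $(i,j)$ mapped to $z_{a_ia_j}$. For $i<j$, give the color $z_{ab}$ weight $w_{ij}(a,b)$ at $(i,j)$. All other allowed choices have weight $0$.

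(b) As $t(H)\geq2q$, there are disjoint $q$-element sets $\{x_1,\dots,x_q\}$ and $\{y_1,\dots,y_q\}$ of colors with all edges $x_ay_b$ present. Let $u_1,\dots,u_k$ and $v_1,\dots,v_k$ be the sides of $K_{k,k}$. Allow only the colors $x_a$ on the first side and only the colors $y_b$ on the second. On the edge $u_iv_i$, allow only the edges $x_ay_a$. For $i<j$, put $w(u_iv_j,x_ay_b)=w_{ij}(a,b)$. All other allowed choices have weight $0$.
\end{proof}

\begin{theorem}\label{thm:tight}
Let $k,q\geq2$. Consider a family of colored balanced separators of $G_k$ such that every homomorphism $G_k\to H_q$ extends one of them. Then the family has at least $q^{k/4}$ members. Consequently, every decoder as in Theorem~\ref{thm:decoder} needs $\Omega(\sqrt n\log h)$ bits of advice, already for planar $G$ and $t=1$.
\end{theorem}

\begin{proof}
View each row and each column of $G_k$ as a path with $2k-1$ vertices. Let $D$ be a balanced separator, and let $J$ be the set of indices $i$ such that $D$ meets row $i$ or column $i$. Suppose that $|J|<k/4$. Then the rows and columns with indices outside $J$ form a connected set that avoids $D$ and has at least $n-2|J|(2k-1)>n/2$ vertices. This is impossible, so $|J|\geq k/4$.

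Consider the $q^k$ homomorphisms from the previous proof. The coloring of $D$ determines $a_i$ for every $i\in J$, so at most $q^{3k/4}$ of them extend it. This gives the bound on the family. For $t=1$, each advice string yields at most one colored separator, which gives the last assertion.
\end{proof}

Taking $q=k$, we see that $\Theta(\sqrt n\log n)$ bits are necessary and sufficient for targets with $t=1$ and at most $n$ vertices.

\section{Constraints that vary between edges}\label{sec:csp}

The method does not need a common target graph. Suppose that each vertex $v$ of $G$ has a weight function $w_v\colon[h]\to\mathbb Q\cup\{-\infty\}$, and each edge $uv$ has a weight function $w_{uv}\colon[h]^2\to\mathbb Q\cup\{-\infty\}$, where $h\geq2$. A color $a$ at $u$ and a color $b$ at $v$ are \emph{compatible} if $w_{uv}(a,b)$ is finite.

\begin{theorem}\label{thm:csp}
Let $G$ be a string graph and let $t\geq1$. Suppose that no $w_{uv}$ is finite on a whole product of two sets of size $t+1$. Then a coloring of maximum total weight can be found in polynomial space and in time $t^n(nh)^{O(t^3\sqrt n\log h)}$.
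\end{theorem}

\begin{proof}
Fix a coloring $\phi$ of finite weight. We change the peeling rule and the definition of a witness in Section~\ref{sec:alg}.

In round $i$, let $\Lambda(u)$ be the set of colors at $u$ that are compatible with $\phi(z)$ for every neighbor $z$ lying outside $A_{i+1}$ or in $Z_i$. This set contains $\phi(u)$, and it only shrinks during the process. Call $u$ \emph{open} if $|\Lambda(u)|>t$. An open vertex $u$ \emph{expects} a color $b$ at its neighbor $z$ if fewer than $|\Lambda(u)|/(t+1)^2$ members of $\Lambda(u)$ are incompatible with $b$ at $z$.

The vertex $u$ expects at most $t$ colors at $z$. Otherwise, some $t+1$ colors at $z$ would all be compatible with more than $|\Lambda(u)|\,t/(t+1)\geq t$ common members of $\Lambda(u)$, contrary to the assumption.

The rule now adds $z$ to $Z_i$ if at least $2^i/(t+1)$ of its open neighbors do not expect $\phi(z)$ at $z$. For each such neighbor $u$, the size of $\Lambda(u)$ is multiplied by at most $1-(t+1)^{-2}$. This happens to $u$ at most $(t+1)^2\ln h$ times, so Lemma~\ref{lem:count} holds with the bound $(t+1)^3n\ln h$.

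Lemma~\ref{lem:local} holds with the sets $\Lambda$ in place of the seen colors. If $u$ is not open, its list is $\Lambda(u)$. If $u$ has $d\geq2^i$ open neighbors, its list consists of the colors that more than $dt/(t+1)$ of them expect at $u$. The set $\Lambda(u)$ is computed from the same data as the seen colors were.

A set $W$ with $X\subseteq W\subseteq K$ is now a witness for $X$ if for each $u\in X$ there are $t+1$ colors at $u$, each compatible with $\phi(z)$ for all $z\in(N(u)\cap K)\setminus W$. The bound $c(\{u\})\leq2^s$ and inequality~\eqref{eq:cost} hold because the vertices concerned are open. In the proof of Theorem~\ref{thm:decoder}, the advice gives these $t+1$ colors for each $u\in X$. At each neighbor $z$, at most $t$ colors are compatible with all of them, and these form the list for $z$.

Nothing else in Section~\ref{sec:alg} depends on the constraints. The advice has length $O(t^3\sqrt n\,L\log h)$, and the same recursion gives the stated running time.
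\end{proof}

\section{Consequences for fixed target graphs}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The algorithms in (b) and (c) are given by Theorem~\ref{thm:main}.

(a) We may assume that $G$ is connected, and try each component $H'$ of $H$ separately. The case of a single vertex is trivial, so let $H'$ be a caterpillar. Replace $-\infty$ by a sufficiently small finite number.

Since $H'$ is a tree, for each edge $uv$ of $G$ there is a function $\pi$ on $V(H')$ such that $w(uv,ab)=\pi(a)+\pi(b)$ for all $ab\in E(H')$. Add $\pi$ to the vertex weights of $u$ and of $v$, and set the weights of $uv$ to zero. What remains is a minimum cost homomorphism problem. Gutin \emph{et al.}~\cite{GHRY} solve this problem in polynomial time when the target is a proper interval bigraph, and every caterpillar is one.

(b) \textsc{3-Sat} with $m$ clauses reduces to \textsc{Independent Set} in a planar graph $F$ with $O(m^2)$ vertices (see~\cite[Chapter 14]{Book}). Suppose first that $H$ has a vertex $a$ with a loop and with a neighbor $b\neq a$. Then $b$ has no loop, because $t=1$. Allowing only the colors $a$ and $b$, with weights $0$ and $1$, expresses \textsc{Independent Set} in $F$.

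Otherwise some component of $H$ is loopless and is not a caterpillar. It contains, as a subgraph, a cycle or the tree with center $z$ and three legs $zx_jy_j$, for $j=1,2,3$.

A \emph{state} is an ordered pair $(a,a')$ of distinct colors. A vertex in this state has the list $\{a,a'\}$, where $a$ means true and $a'$ means false. A \emph{move} leads from a state $(a,a')$ to a state $(b,b')$ if $ab,a'b'\in E(H)$. Moves are reversible. If we join vertices in these two states by an edge on which only $ab$ and $a'b'$ are allowed, then they get the same truth value.

We need a walk $a_0a_1a_2a_3$, forming a path or a triangle, such that moves lead from $(a_0,a_2)$ to $(a_2,a_0)$. In the tree, take the walk $x_1zx_2y_2$ and the moves
\[
(x_1,x_2)\to(y_1,z)\to(x_1,x_3)\to(z,y_3)\to(x_2,x_3)\to(y_2,z)\to(x_2,x_1).
\]
In a cycle with vertex set $\mathbb Z_\ell$, take $a_j=j$. Starting from $(0,2)$, add $(-1,1)$ repeatedly. The difference of the coordinates runs through $2,4,\dots$ and reaches $-2$ before it reaches $0$. At that point, add $(1,1)$ repeatedly until the state is $(2,0)$.

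Put every vertex of $F$ in the state $(a_0,a_2)$, with weight $1$ for true and $0$ for false. Replace each edge $uv$ of $F$ by a path from $u$ to $v$, built as follows. Its second vertex is in the state $(a_3,a_1)$. Its first edge allows only $a_0a_1$, $a_1a_2$, and $a_2a_3$, which excludes exactly the case that both ends are true. The remaining edges copy the truth value along moves from $(a_3,a_1)$ through $(a_2,a_0)$ to $(a_0,a_2)$. All new allowed choices have weight $0$.

Each path forbids exactly the case that both $u$ and $v$ are true. So the optimum equals the independence number of $F$. The resulting graph is planar and has $O(m^2)$ vertices.

(c) This hardness is due to Okrasa and Rz\k{a}\.zewski~\cite{OR}; their reduction for $C_4$ in fact covers all cases. \textsc{3-Sat} reduces to \textsc{Independent Set} in a graph $F$ with vertex set $[k]$, where $k=O(m)$. Let distinct colors $a,a'$ have distinct common neighbors $b,b'$. If $\{a,a'\}=\{b,b'\}$, name them so that $a=b$.

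In $K_{k,k}$, put $u_1,\dots,u_k$ in the state $(a,a')$ and $v_1,\dots,v_k$ in the state $(b,b')$. Allow only $ab$ and $a'b'$ on $u_iv_i$, and forbid $ab$ on $u_iv_j$ whenever $ij\in E(F)$. Give weight $1$ to the color $a$ at each $u_i$, and weight $0$ to all other allowed choices. The optimum is again the independence number of $F$.
\end{proof}

\section{Further research directions}

The main question we leave open is whether $\WHom(H)$ can be solved in time $2^{O(\sqrt n)}$ in string graphs, for every fixed $H$ with $t(H)=1$. More generally, can the advice in Theorem~\ref{thm:decoder} be shortened to $O(\sqrt n\log h)$ bits when $t=1$? By Theorem~\ref{thm:tight} this would be optimal for all $h$. We have proved it only for $h\geq n^{\Omega(1)}$. The factor $\log n$ enters our proof twice: in the names of vertices, and in the number of times the band is narrowed.

The algorithm of~\cite{OR} can count homomorphisms. Ours cannot, because one homomorphism may extend many of the colored separators that we try. It would be interesting to count within the same time bound.

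Finally, Lemma~\ref{lem:three} is the only place where we use the plane. We ask whether Theorem~\ref{thm:main}, with $H$ in the input, holds for all graphs $G$ that exclude a fixed induced minor.

\begin{thebibliography}{99}
\small

\bibitem{BJL} M.~de Berg, B.~M.~P. Jansen, J.~S.~K. Lamme. Star-based separators for intersection graphs of $c$-colored pseudo-segments. arXiv:2511.05371, 2025.

\bibitem{BR} \'E.~Bonnet, P.~Rz\k{a}\.zewski. Optimality program in segment and string graphs. \emph{Algorithmica} 81, 2019.

\bibitem{Car} C.~Carbonnel. Faster algorithms for graph homomorphism via tractable constraint satisfaction. arXiv:2602.23000, 2026.

\bibitem{CG} J.~Chalopin, D.~Gon\c{c}alves. Every planar graph is the intersection graph of segments in the plane. \emph{STOC} 2009.

\bibitem{CCEL} M.~Chudnovsky, J.~Codsi, Ajaykrishnan E~S, D.~Lokshtanov. Tree independence IX. A trichotomy for excluded induced minors. arXiv:2607.12090, 2026.

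\bibitem{CFG} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, A.~Soca{\l}a. Tight lower bounds on graph embedding problems. \emph{J. ACM} 64, 2017.

\bibitem{Book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DRSW} J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson, B.~Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792, 2026.

\bibitem{FKLL} A.~Filtser, N.~Karol, H.~Le, F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\widetilde O(\sqrt n)$. arXiv:2611.11513, 2026.

\bibitem{FP} J.~Fox, J.~Pach. Computing the independence number of intersection graphs. \emph{SODA} 2011.

\bibitem{Gro} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.} 20, 2010.

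\bibitem{GHRY} G.~Gutin, P.~Hell, A.~Rafiey, A.~Yeo. A dichotomy for minimum cost graph homomorphisms. \emph{European J. Combin.} 29, 2008.

\bibitem{KOR} S.~Kisfaludi-Bak, K.~Okrasa, P.~Rz\k{a}\.zewski. Computing list homomorphisms in geometric intersection graphs. arXiv:2202.08896, 2022.

\bibitem{KW} D.~J. Kleitman, K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.

\bibitem{KL} T.~Korhonen, D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. \emph{SODA} 2024.

\bibitem{Lee} J.~R. Lee. Separators in region intersection graphs. \emph{ITCS} 2017; arXiv:1608.01612.

\bibitem{LT} R.~J. Lipton, R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.

\bibitem{Marx} D.~Marx. On the optimality of planar and geometric approximation schemes. \emph{FOCS} 2007.

\bibitem{MP} D.~Marx, M.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ESA} 2015.

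\bibitem{Mat} J.~Matou\v{s}ek. Near-optimal separators in string graphs. \emph{Combin. Probab. Comput.} 23, 2014.

\bibitem{OR} K.~Okrasa, P.~Rz\k{a}\.zewski. Subexponential algorithms for variants of the homomorphism problem in string graphs. \emph{J. Comput. System Sci.} 109, 2020; arXiv:1809.09345.

\bibitem{ETHfalse} OpenAI. The exponential time hypothesis is false. Preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Zam} O.~Zamir. Algorithmic applications of hypergraph and partition containers. arXiv:2211.11737, 2022.

\end{thebibliography}
\end{document}
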